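\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\Rp}{\R^n\backslash\{0\}}

\begin{document}

\title{A short proof of the higher order Hardy-Rellich identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hardy-Rellich identity of Huang and Ye for the operator $\D_r^m$ in $\R^n$ with weight $|x|^{-\alpha}$, for all $m,n\ge1$ and $\alpha\in\R$. After a Mellin transform in the radius, the identity is the expansion of a product of $m$ trinomials. The proof uses one integration by parts and Plancherel's theorem, and it gives the coefficients in closed form. The identity for $\D^m$ follows from the same computation. We also obtain their identity with general weights on Riemannian manifolds from a pointwise telescoping sum.
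\end{abstract}

\maketitle

\noindent{\small{\bf 2020 MSC:} {\sl 26D10, 26D15, 35A23}}

\noindent{\small{\bf Keywords:} {\sl Hardy-Rellich identities, polyharmonic operators, Mellin transform, Picone identity}}

\section{Introduction}

In its weighted $L^2$ form, the inequality of Hardy \cite{Ha} reads
\[
\|\p_r u\|_\alpha^2\ge\frac{(n-2-\alpha)^2}{4}\|u\|_{\alpha+2}^2,\qquad \forall\;\alpha\in\R,\ u\in C_c^1(\Rp).
\]
Here $r=|x|$, $\p_r=\frac xr\cdot\nabla$ and $\|f\|_\beta^2=\int_{\R^n}|f|^2r^{-\beta}dx$. Test functions are real valued throughout. The gap between the two sides is exactly $\|T_\alpha u\|_\alpha^2$, where
\[
T_\alpha=\p_r+\frac{n-2-\alpha}{2r};
\]
for $\alpha=0$ see Brezis-V\'azquez \cite{BV}. Machihara-Ozawa-Wadade \cite{MOW} found exact remainders in the second order inequality of Rellich \cite{Re}. Identities of higher order for radial operators on homogeneous groups were obtained by Ruzhansky-Suragan \cite{RS} and Nguyen \cite{Ng}.

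\medskip
Huang-Ye \cite{HY} treated all powers of the radial Laplacian $\D_r=\p_r^2+\frac{n-1}{r}\p_r$. To state their result, let
\[
R_{\alpha,k}=T_\alpha\circ T_{\alpha+2}\circ\cdots\circ T_{\alpha+2k},\quad
A_\beta=\frac{(n+\beta)(n-4-\beta)}{4},\quad
D_\beta=\frac{(n+\beta)^2+(n-4-\beta)^2}{4}.
\]
Define $C_{j,k,\alpha}$ by $C_{0,0,\alpha}=1$, $C_{j,k,\alpha}=0$ for $j\notin[0,2k]$, and
\begin{equation}\label{rec}
C_{j,k+1,\alpha}=C_{j,k,\alpha}+D_{\alpha+4k}C_{j-1,k,\alpha}+A_{\alpha+4k}^2C_{j-2,k,\alpha}.
\end{equation}
The following is the main theorem of \cite{HY}, supplemented with a closed formula for the coefficients.

\begin{thm}\label{thmA}
Let $m,n\ge1$ and $\alpha\in\R$. Every $u\in C_c^{2m}(\Rp)$ satisfies
\begin{equation}\label{main}
\|\D_r^mu\|_\alpha^2=\Big(\prod_{\ell=0}^{m-1}A_{\alpha+4\ell}^2\Big)\|u\|_{\alpha+4m}^2+\sum_{j=0}^{2m-1}C_{j,m,\alpha}\|R_{\alpha+2j,2m-1-j}u\|_{\alpha+2j}^2.
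\end{equation}
Moreover, $C_{j,m,\alpha}$ is the $j$-th elementary symmetric polynomial of the $2m$ numbers
\begin{equation}\label{roots}
\frac{(n+\alpha+4\ell)^2}{4},\quad\frac{(n-4-\alpha-4\ell)^2}{4},\qquad 0\le\ell\le m-1.
\end{equation}
\end{thm}

\begin{rem}
Each of the two families in \eqref{roots} contains at most one zero. So $C_{j,m,\alpha}>0$ for $0\le j\le 2m-1$, as stated in \cite{HY}, with one exception: $C_{2m-1,m,\alpha}=0$ when both $-n-\alpha$ and $n-4-\alpha$ belong to $\{0,4,\dots,4m-4\}$. An example is $n=2$, $\alpha=-2$, $m=1$.
\end{rem}

The proof in \cite{HY} starts from several first order identities. It then establishes a norm identity and an inner product identity for $R_{\alpha,k}\p_r$ by a simultaneous induction on $k$, deduces a three-term formula for $\|R_{\alpha,k}\D_rf\|_\alpha^2$, and concludes by induction on $m$. The recent identities of Allan-Gesztesy-Pang \cite{AGP}, whose remainders are arranged differently, are also obtained by induction, starting from one-dimensional differential identities and spherical harmonics.

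Our proof needs none of these steps. It rests on the observation that {\it the squared norms on the right of \eqref{main} are the even moments of one function}, the squared modulus of a Mellin transform of $u$. The left side is the integral of the same function against a product of $m$ trinomials, and \eqref{main} results from expanding the product.

The transform itself is a classical tool in this subject. Yafaev \cite{Ya} used it to compute sharp Hardy-Rellich constants. The underlying Emden-Fowler change of variables was applied to weighted Rellich inequalities by Caldiroli-Musina \cite{CM} and Berchio-Caldiroli \cite{BC}, and to radial functions at every order by Musina \cite{Mu}. What we add is the identification of the remainders in \eqref{main} and of their coefficients.

\medskip
The two other identities of arbitrary order in \cite{HY} also have short proofs. For the full Laplacian, let $L_j=\p_{x_j}-\frac{x_j}{r}\p_r$, $H_{-1,\alpha}=1$, $H_{k,\alpha}=\prod_{\ell=0}^kA_{\alpha+4\ell}^2$, and
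\begin{align*}
Q_\beta(f)&=D_\beta\|T_{\beta+2}f\|_{\beta+2}^2+\|R_{\beta,1}f\|_\beta^2+\|(\D-\D_r)f\|_\beta^2\\
&\quad+2\sum_{j=1}^n\|T_\beta L_jf\|_\beta^2+2A_\beta\sum_{j=1}^n\|L_jf\|_{\beta+2}^2.
\end{align*}

\begin{thm}\label{thmB}
Let $m,n\ge1$ and $\alpha\in\R$. Every $u\in C_c^{2m}(\Rp)$ satisfies
\begin{equation}\label{full}
\|\D^mu\|_\alpha^2=H_{m-1,\alpha}\|u\|_{\alpha+4m}^2+\sum_{k=1}^mH_{k-2,\alpha}\,Q_{\alpha+4k-4}(\D^{m-k}u).
\end{equation}
\end{thm}

This is \cite[Theorem 1.3]{HY} with its misprints corrected. In three of the terms printed there, the indices $\alpha+4k$ and $\alpha+4k-2$ must be $\alpha+4k-4$, as the proof given there shows.

\medskip
Next, let $(\M,g)$ be a Riemannian manifold without boundary. Set $\dD_{2\ell}=\D_g^\ell$ and $\dD_{2\ell+1}=\nabla_g\D_g^\ell$, and write $\dD_j^*$ for the formal adjoint of $\dD_j$.

\begin{thm}\label{thmC}
Let $k\ge1$, $V\in C(\M)$, and let $f\in C^k(\M)$ be such that $\dD_{2\ell}f$ has no zero for $0\le2\ell<k$. Given $u\in C_c^k(\M)$, put
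\[
E_j=\dD_ju-\frac{\dD_{2\ell}u}{\dD_{2\ell}f}\,\dD_jf\qquad\text{for }j\in\{2\ell+1,2\ell+2\},\ 1\le j\le k.
\]
Then
\begin{equation}\label{weight}
\begin{split}
\int_\M V|\dD_ku|^2dg&=\int_\M\dD_k^*(V\dD_kf)\,\frac{u^2}{f}\,dg+\int_\M V|E_k|^2dg\\
&\quad+\sum_{2\le2\ell\le k-1}\int_\M\dD_{k-2\ell}^*(V\dD_kf)\,\frac{E_{2\ell}^2}{\dD_{2\ell}f}\,dg\\
&\quad-2\sum_{0\le2\ell\le k-2}\int_\M\dD_{k-2-2\ell}^*(V\dD_kf)\,\frac{|E_{2\ell+1}|^2}{\dD_{2\ell}f}\,dg.
\end{split}
\end{equation}
\end{thm}

This is \cite[Theorem 1.4]{HY}, with $E_{2\ell}$ written as in formula (4.1) of that paper. Since $f$ is only $C^k$, the expression $\dD_j^*(V\dD_kf)$ is a distribution of order at most $j$, and the integrals are the pairings
\begin{equation}\label{pair}
\int_\M\dD_j^*(V\dD_kf)\,\varphi\,dg=\int_\M V\,\dD_kf\cdot\dD_j\varphi\,dg,\qquad\varphi\in C_c^j(\M).
\end{equation}
By Green's formula, they are ordinary integrals when $V\in C^k$ and $f\in C^{2k}$. The proof in \cite{HY} is an induction in which the weight changes at each step, followed by a separate argument for odd $k$. We obtain \eqref{weight} by integrating a single pointwise formula.

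\medskip
Section 2 introduces the transform. Theorems \ref{thmA} and \ref{thmB} are proved in section 3, and Theorem \ref{thmC} in section 4. Two consequences are recorded in section 5. No result of \cite{HY} is used.

\section{Preliminaries}

For $\beta\in\R$ and $f\in C_c(\Rp)$, define
\[
\F_\beta f(\xi,\sigma)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{\frac{n-\beta}{2}-i\xi}f(r\sigma)\,\frac{dr}{r},\qquad(\xi,\sigma)\in\R\times\Sp^{n-1}.
\]
The symbol $\|\cdot\|$ without index denotes the norm of $L^2(\R\times\Sp^{n-1})$. For $n=1$, the set $\Sp^0=\{\pm1\}$ carries the counting measure and all spherical derivatives are zero.

\begin{lem}\label{lemF}
For $\beta,\gamma\in\R$, we have
\begin{align}
\|\F_\beta f\|&=\|f\|_\beta,&&f\in C_c(\Rp),\label{iso}\\
\F_\beta(T_\gamma f)&=\Big(i\xi+\frac{\beta-\gamma}{2}\Big)\F_{\beta+2}f,&&f\in C_c^1(\Rp).\label{mult}
\end{align}
\end{lem}

\begin{proof}
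With $r=e^t$, the function $\F_\beta f(\cdot,\sigma)$ is the Fourier transform of $t\mapsto e^{(n-\beta)t/2}f(e^t\sigma)$, so \eqref{iso} is Plancherel's theorem. By definition $\F_\beta(f/r)=\F_{\beta+2}f$, and an integration by parts gives $\F_\beta(\p_rf)=\big(i\xi-\frac{n-2-\beta}{2}\big)\F_{\beta+2}f$. These two formulas yield \eqref{mult}.
\end{proof}

For $\gamma=\beta$ the multiplier in \eqref{mult} is just $i\xi$. Hence
\begin{equation}\label{R}
\F_\beta(R_{\beta,k}f)=(i\xi)^{k+1}\F_{\beta+2k+2}f,\qquad f\in C_c^{k+1}(\Rp).
\end{equation}
Since $\D_r=T_{-n}\circ T_{n-2}$, formula \eqref{mult} also gives, for $f\in C_c^2(\Rp)$,
\begin{equation}\label{Dr}
\F_\beta(\D_rf)=p_\beta\,\F_{\beta+4}f,\qquad
p_\beta(\xi)=\Big(i\xi+\frac{n+\beta}{2}\Big)\Big(i\xi-\frac{n-4-\beta}{2}\Big).
\end{equation}
Note that
\begin{equation}\label{p}
|p_\beta|^2=\Big(\xi^2+\frac{(n+\beta)^2}{4}\Big)\Big(\xi^2+\frac{(n-4-\beta)^2}{4}\Big)=\xi^4+D_\beta\xi^2+A_\beta^2.
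\end{equation}

\section{Identities for $\D_r^m$ and $\D^m$ in $\R^n$}

\subsection{Proof of Theorem \ref{thmA}}
Let $h=\F_{\alpha+4m}u$. By \eqref{iso}, \eqref{R} and \eqref{Dr},
\[
\|u\|_{\alpha+4m}=\|h\|,\qquad
\|R_{\alpha+2j,2m-1-j}u\|_{\alpha+2j}=\|\xi^{2m-j}h\|,\qquad
\|\D_r^mu\|_\alpha=\Big\|h\prod_{\ell=0}^{m-1}p_{\alpha+4\ell}\Big\|.
\]
The recursion \eqref{rec} is the rule for multiplying a polynomial by $\xi^4+D_{\alpha+4k}\xi^2+A_{\alpha+4k}^2$. By \eqref{p}, it therefore says that
\begin{equation}\label{gen}
\prod_{\ell=0}^{m-1}|p_{\alpha+4\ell}|^2=\sum_{j=0}^{2m}C_{j,m,\alpha}\,\xi^{4m-2j},
\end{equation}
with constant term $\prod_{\ell=0}^{m-1}A_{\alpha+4\ell}^2$. Multiplying \eqref{gen} by $|h|^2$ and integrating over $\R\times\Sp^{n-1}$, we get \eqref{main}. The factorization in \eqref{p} identifies the coefficients in \eqref{gen} as the elementary symmetric polynomials of \eqref{roots}. \qed

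\subsection{Proof of Theorem \ref{thmB}}
Let $f\in C_c^2(\Rp)$ and $h=\F_{\beta+4}f$. In polar coordinates, $\D-\D_r=r^{-2}\D_\sigma$ and $L:=(L_1,\dots,L_n)=r^{-1}\nabla_\sigma$, where $\D_\sigma$ and $\nabla_\sigma$ are the Laplacian and the gradient of $\Sp^{n-1}$. Differentiating under the integral sign and using \eqref{mult}, we find
\[
\F_\beta\big((\D-\D_r)f\big)=\D_\sigma h,\qquad\F_{\beta+2}(Lf)=\nabla_\sigma h,\qquad\F_\beta(T_\beta Lf)=i\xi\,\nabla_\sigma h.
\]
In particular $\F_\beta(\D f)=p_\beta h+\D_\sigma h$. As $\operatorname{Re}p_\beta=-\xi^2-A_\beta$, Green's formula on the sphere and \eqref{p} give
\begin{align*}
\|\D f\|_\beta^2&=\|p_\beta h\|^2+\|\D_\sigma h\|^2+2\|\xi\nabla_\sigma h\|^2+2A_\beta\|\nabla_\sigma h\|^2\\
&=A_\beta^2\|f\|_{\beta+4}^2+Q_\beta(f).
\end{align*}
Take $f=\D^{m-k}u$ and $\beta=\alpha+4k-4$, and multiply by $H_{k-2,\alpha}$:
\[
H_{k-2,\alpha}\|\D^{m-k+1}u\|_{\alpha+4k-4}^2-H_{k-1,\alpha}\|\D^{m-k}u\|_{\alpha+4k}^2=H_{k-2,\alpha}\,Q_{\alpha+4k-4}(\D^{m-k}u).
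\]
The sum over $1\le k\le m$ is \eqref{full}. \qed

\section{Identities with general weights}

We drop the subscript $g$ from the operators. The starting point is Picone's identity together with its analogue for $\D$. The latter goes back to Dunninger \cite{Du}; see also \cite[(1.1)]{Ja}, and \cite{SYZ} for an $L^p$ version. We include the short proof.

\begin{lem}\label{lemP}
Let $\phi$ have no zero, and put $w=v/\phi$, $q=v^2/\phi$. For $v,\phi$ of class $C^1$ and $C^2$ respectively in \eqref{P1} and in \eqref{P2}, we have
\begin{align}
|\nabla v|^2-\nabla\phi\cdot\nabla q&=|\nabla v-w\nabla\phi|^2,\label{P1}\\
(\D v)^2-\D\phi\,\D q&=(\D v-w\D\phi)^2-2\frac{\D\phi}{\phi}|\nabla v-w\nabla\phi|^2.\label{P2}
\end{align}
\end{lem}

\begin{proof}
We have $\nabla q=2w\nabla v-w^2\nabla\phi$, which gives \eqref{P1}. Taking the divergence and using $\phi\nabla w=\nabla v-w\nabla\phi$, we obtain $\D q=2w\D v-w^2\D\phi+\frac2\phi|\nabla v-w\nabla\phi|^2$, which gives \eqref{P2}.
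\end{proof}

\noindent{\it Proof of Theorem \ref{thmC}.}
Let $N$ be the integer with $k-2N\in\{1,2\}$. For $0\le\ell\le N$, put $f_\ell=\D^\ell f$ and $q_\ell=(\D^\ell u)^2/f_\ell\in C_c^{k-2\ell}(\M)$. Apply \eqref{P2} to $(v,\phi)=(\D^{\ell-1}u,f_{\ell-1})$ and divide by $f_\ell$:
\begin{equation}\label{step}
q_\ell-\D q_{\ell-1}=\frac{E_{2\ell}^2}{f_\ell}-2\frac{|E_{2\ell-1}|^2}{f_{\ell-1}},\qquad1\le\ell\le N.
\end{equation}
Since $\dD_j\D=\dD_{j+2}$, we have the telescoping sum
\begin{equation}\label{tel}
\begin{split}
|\dD_ku|^2-\dD_kf\cdot\dD_kq_0&=\Big[|\dD_ku|^2-\dD_kf\cdot\dD_{k-2N}q_N\Big]\\
&\quad+\sum_{\ell=1}^N\dD_kf\cdot\dD_{k-2\ell}(q_\ell-\D q_{\ell-1}).
\end{split}
\end{equation}
By Lemma \ref{lemP} with $(v,\phi)=(\D^Nu,f_N)$, the bracket equals $|E_k|^2$ for odd $k$, and $|E_k|^2-2(\dD_kf)|E_{k-1}|^2/f_N$ for even $k$. Inserting this and \eqref{step} in \eqref{tel}, we obtain in both cases the pointwise identity
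\begin{align*}
|\dD_ku|^2&=\dD_kf\cdot\dD_k\Big(\frac{u^2}{f}\Big)+|E_k|^2+\sum_{2\le2\ell\le k-1}\dD_kf\cdot\dD_{k-2\ell}\Big(\frac{E_{2\ell}^2}{f_\ell}\Big)\\
&\quad-2\sum_{0\le2\ell\le k-2}\dD_kf\cdot\dD_{k-2-2\ell}\Big(\frac{|E_{2\ell+1}|^2}{f_\ell}\Big).
\end{align*}
As $E_j$ is compactly supported and of class $C^{k-j}$, every term is continuous with compact support. Multiplying by $V$ and integrating, we get \eqref{weight} by \eqref{pair}. \qed

\section{Two applications}

\subsection{Radial operators of odd order}
Let $u\in C_c^{2m+1}(\Rp)$ and $c=\frac{n-2-\alpha}{2}$. By \eqref{mult} and \eqref{Dr},
\[
\F_\alpha(\p_r\D_r^mu)=(i\xi-c)\Big(\prod_{\ell=0}^{m-1}p_{\alpha+2+4\ell}\Big)\F_{\alpha+4m+2}u.
\]
Expanding the squared modulus of the multiplier by \eqref{gen} and using \eqref{R}, we obtain
\begin{align*}
\|\p_r\D_r^mu\|_\alpha^2&=c^2H_{m-1,\alpha+2}\|u\|_{\alpha+4m+2}^2\\
&\quad+\sum_{j=0}^{2m}\big(C_{j,m,\alpha+2}+c^2C_{j-1,m,\alpha+2}\big)\|R_{\alpha+2j,2m-j}u\|_{\alpha+2j}^2.
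\end{align*}
This is the identity of \cite[Proposition 3.2]{HY}, now with explicit coefficients.

\subsection{The optimal constant}
Theorem \ref{thmA} implies
\[
\|\D_r^mu\|_\alpha^2\ge H_{m-1,\alpha}\|u\|_{\alpha+4m}^2,\qquad\forall\;u\in C_c^{2m}(\Rp),
\]
see also \cite{Mu} for radial $u$. Since $C_{0,m,\alpha}=1$, equality forces $\xi^{2m}\F_{\alpha+4m}u=0$, hence $u=0$. To see that the constant is optimal, fix $0\ne\eta\in C_c^\infty(\R)$ and let $u_\varepsilon=r^{(\alpha+4m-n)/2}\eta(\varepsilon\ln r)$. Then $h_\varepsilon=\F_{\alpha+4m}u_\varepsilon=\varepsilon^{-1}\widehat\eta(\xi/\varepsilon)$, so $\|\xi^sh_\varepsilon\|/\|h_\varepsilon\|=O(\varepsilon^s)$ for $1\le s\le2m$. Thus each remainder in \eqref{main} is $o(\|u_\varepsilon\|_{\alpha+4m}^2)$ as $\varepsilon\to0^+$.

\begin{thebibliography}{99}

\bibitem{AGP} S.B. Allan, F. Gesztesy and M.M.H. Pang, Multi-dimensional power-weighted Birman-Hardy-Rellich-type inequalities as consequences of some differential identities, arXiv:2612.43087.

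\bibitem{BC} E. Berchio and P. Caldiroli, Weighted Hardy-Rellich inequalities via the Emden-Fowler transform, arXiv:2504.09306.

\bibitem{BV} H. Brezis and J.L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, {\it Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem{CM} P. Caldiroli and R. Musina, Rellich inequalities with weights, {\it Calc. Var. Partial Differential Equations} 45 (2012), 147--164.

\bibitem{Du} D.R. Dunninger, A Picone integral identity for a class of fourth order elliptic differential inequalities, {\it Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.} 50 (1971), 630--641.

\bibitem{Ha} G.H. Hardy, Note on a theorem of Hilbert, {\it Math. Z.} 6 (1920), 314--317.

\bibitem{HY} X. Huang and D. Ye, Higher order Hardy-Rellich identities, arXiv:2409.12571.

\bibitem{Ja} J. Jaro\v s, Picone's identity for the $p$-biharmonic operator with applications, {\it Electron. J. Differential Equations} 2011, No. 122, 1--6.

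\bibitem{MOW} S. Machihara, T. Ozawa and H. Wadade, Remarks on the Rellich inequality, {\it Math. Z.} 286 (2017), 1367--1373.

\bibitem{Mu} R. Musina, Weighted Sobolev spaces of radially symmetric functions, arXiv:1206.6957.

\bibitem{Ng} V.H. Nguyen, The sharp higher order Hardy-Rellich type inequalities on the homogeneous groups, arXiv:1708.09311.

\bibitem{Re} F. Rellich, Halbbeschr\"ankte Differentialoperatoren h\"oherer Ordnung, {\it Proceedings of the International Congress of Mathematicians 1954}, vol. III, 243--250.

\bibitem{RS} M. Ruzhansky and D. Suragan, Hardy and Rellich inequalities, identities, and sharp remainders on homogeneous groups, {\it Adv. Math.} 317 (2017), 799--822.

\bibitem{SYZ} Y. Shaimerdenov, N. Yessirkegenov and A. Zhangirbayev, Sharp remainder formulae for general weighted Hardy and Rellich type inequalities for $1<p<\infty$, arXiv:2603.02381.

\bibitem{Ya} D. Yafaev, Sharp constants in the Hardy-Rellich inequalities, {\it J. Funct. Anal.} 168 (1999), 121--144.

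\end{thebibliography}

\end{document}
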